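\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\mathtt{wt}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\WIS}{\textsc{wIS-Theta}}

\title{Parameterized Complexity of Weighted Independent Set\\ in Theta-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theta consists of two nonadjacent vertices and three internally disjoint paths between them, with no further edges. The graphs with no induced theta include all claw-free graphs and all even-hole-free graphs, and the complexity of \IS\ on them is open. Parameterized by the solution size, the problem is fixed-parameter tractable (\FPT) on even-hole-free graphs, by Husi\'c et al.\ [IPEC 2019]. It is $\mathsf{W}[1]$-hard if only finitely many thetas are excluded, by Bonnet et al.\ [IPEC 2018]. We settle the parameterized question by showing that \IS\ is \FPT\ on all theta-free graphs.

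The result extends to arbitrary weights: a maximum weight independent set of a theta-free graph with independence number at most $k$ can be found in deterministic time $2^{k^{\OO(1)}}\cdot n^{\OO(1)}$. The algorithm resembles in outline the scheme of branching and folding that Galby et al.\ devised for weighted multicut in trees.
\end{abstract}

\section{Introduction}

In the \IS\ problem we receive a graph $G$ and an integer $k$, and must decide whether $G$ has $k$ pairwise nonadjacent vertices. The problem is $\mathsf{NP}$-hard, and it is $\mathsf{W}[1]$-hard parameterized by $k$~\cite{book}. Much work has therefore gone into finding the forbidden induced subgraphs that make it tractable. Forbidding a few short cycles does not help: Bonnet et al.~\cite{bonnet} proved that $\mathsf{W}[1]$-hardness persists when any finite set of holes is excluded.

\paragraph*{Theta-Free Graphs.}
A graph is \emph{theta-free} if none of its induced subgraphs is a theta. Thetas form one of the four families of Truemper configurations, the others being pyramids, prisms and wheels; see~\cite{survey}. Every theta contains a claw and an even hole, so theta-free graphs generalize both claw-free and even-hole-free graphs.

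Whether \IS\ is polynomial time solvable on theta-free graphs is open, and the known algorithms forbid more than thetas. Polynomial time suffices for claw-free graphs~\cite{minty,sbihi} and for (theta, wheel)-free graphs~\cite{rtv}. For even-hole-free graphs, Husi\'c, Thomass\'e and Trotignon~\cite{htt} gave an \FPT\ algorithm. It was followed by a quasi-polynomial algorithm for the weighted problem~\cite{treeIV} and, very recently, by a polynomial one for the unweighted problem~\cite{ehfpoly}. Quasi-polynomial algorithms are also known for (theta, pyramid, prism)-free graphs~\cite{treeII} and (theta, pyramid)-free graphs~\cite{treeVI}. Such a running time does not imply fixed-parameter tractability, and we know of no earlier \FPT\ algorithm even for these two subclasses.

\paragraph*{Branching and Folding.}
The parameterized algorithms in~\cite{bonnet,htt} rely on exchanging a part of an unknown solution for vertices that are already known. With weights, an exchange can lose value. Galby, Marx, Schepper, Sharma and Tale~\cite{galby} faced this obstacle for \textsc{Multicut} on trees and overcame it in two steps. First, they compute an unweighted object and use it only as a guide: they branch on how the weighted optimum meets the guide, and a measure drops. Second, when a vertex of the optimum cuts off a part of the instance, they solve that part separately and \emph{fold} its value into the weight of the vertex. The optimum itself is never modified.

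Our algorithm for independent sets has a similar outline. Our guides are small unweighted configurations, and the parts that we fold are cut off by the neighbourhoods of solution vertices. We do not need the flow augmentation subroutine of~\cite{galby}.

\paragraph*{Main Result.}
We use the parameterization of the weighted problem from~\cite{dlmr}.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Independent Set in Theta-Free Graphs} (\WIS)\\
\textbf{Input:} A theta-free graph $G$, a weight function $\wt:V(G)\to\mathbb{Q}_{\ge1}$, and an integer $k$.\\
\textbf{Question:} Is there an independent set $S\subseteq V(G)$ with $\wt(S)\ge k$?
\end{minipage}}
\medskip

\begin{theorem}\label{thm:main}
\WIS\ can be solved in deterministic $2^{k^{\OO(1)}}\cdot n^{\OO(1)}$ time. In particular, \IS\ is \FPT\ on theta-free graphs.
\end{theorem}

Every theta contains a hole. By~\cite{bonnet}, the theorem therefore fails for every finite family of excluded thetas, unless $\FPT=\mathsf{W}[1]$.

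\paragraph*{Structural Parameterization.}
Theorem~\ref{thm:main} follows from a stronger statement, in which the optimum may be arbitrarily heavy and the parameter is the independence number $\alpha(G)$.

\begin{theorem}\label{thm:alpha}
Given a theta-free graph $G$ with positive rational vertex weights and an integer $k\ge\alpha(G)$, a maximum weight independent set of $G$ can be computed in deterministic $2^{k^{\OO(1)}}\cdot n^{\OO(1)}$ time.
\end{theorem}

\paragraph*{Our Methods.}
Fix an optimum $S=\{s_1,\dots,s_\ell\}$. Colour coding~\cite{ayz} gives disjoint classes $V_1,\dots,V_\ell$ with $s_i\in V_i$. We repeatedly choose one copy of every small configuration present in the classes, guess how $S$ is attached to these copies, and discard the vertices that behave differently from their $s_i$. Branching on adjacency to known vertices also occurs in~\cite{bonnet,htt}, and collecting witnesses over several rounds is reminiscent of progressive exploration~\cite{fpst}. Our measure is essentially the number of configurations still present.

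When the measure stays constant for a few rounds, the vertices of each class look alike. We then study the graph $Q$ that records which classes are joined by edges. It has bounded clique number, and it has balanced separators dominated by a constant number of vertices. Such separators are known for even-hole-free graphs~\cite{twXV} and for (theta, pyramid, prism)-free graphs~\cite{treeII}. These results do not apply directly to $Q$, so we give a short argument based on the path-growing method of Gy\'arf\'as~\cite{gyarfas}.

A neighbourhood in $Q$ may contain many solution vertices, so these separators are not yet suitable for folding. The central step, Lemma~\ref{lem:crossing}, allows us to replace them by the neighbourhoods and classes of constantly many vertices \emph{of $S$}. We borrow from~\cite{twXV,treeII} the plan of combining dominated separators with small separators between nonadjacent pairs. The final dynamic program has the usual form for hypertree decompositions~\cite{agg}.

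\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:branch} describes the branching. Section~\ref{sec:Q} analyses $Q$, and Section~\ref{sec:sep} constructs the separators. Section~\ref{sec:fold} gives the folding step and proves both theorems. Open questions are in Section~\ref{sec:future}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\wt(X)=\sum_{x\in X}\wt(x)$. A \emph{constant} is a number that does not depend on the input or on $k$. Running times suppress factors polynomial in the bit length of the weights.

\paragraph*{Graph Theory.}
Graphs are finite and simple, and $n=|V(G)|$. For a vertex set $X$, we write $N^d[X]$ for the set of vertices at distance at most $d$ from $X$, and put $N[X]=N^1[X]$ and $N(X)=N[X]\setminus X$. A set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A \emph{hole} is an induced cycle of length at least four.

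\paragraph*{Links and Ends.}
Let $L_1,L_2,L_3$ be pairwise anticomplete connected sets. An \emph{end} of this triple is one of the following, disjoint from $L_1\cup L_2\cup L_3$:
\begin{itemize}
\item a single vertex with a neighbour in each $L_a$, or
\item a triangle $\{t_1,t_2,t_3\}$ in which $t_a$ has a neighbour in $L_b$ if and only if $a=b$.
\end{itemize}
If $u$ and $v$ are distinct nonadjacent single-vertex ends, we call $(u,v;L_1,L_2,L_3)$ a \emph{link}. Shortest $(u,v)$-paths through the three sets form an induced theta. Hence \emph{a theta-free graph has no link}; in particular, it has no induced $K_{2,3}$. The next lemma is folklore.

\begin{lemma}\label{lem:tripod}
Let $f_1,f_2,f_3$ be distinct vertices of degree one in a connected graph. Then there are pairwise anticomplete connected sets $L_1,L_2,L_3$ with $f_a\in L_a$ that have an end.
\end{lemma}
\begin{proof}
Let $P$ be an induced $(f_1,f_2)$-path. Let $R$ be a shortest path from $f_3$ to a vertex $w$ with a neighbour on $P$. Then $R$ is disjoint from $P$, and all neighbours of $w$ on $P$ are internal. If $w$ has only one neighbour $q$ on $P$, take the end $q$, the two components of $P-q$, and $R$. Otherwise $w\ne f_3$, and we put $L_3=R-w$. Let $q$ and $q'$ be the first and last neighbours of $w$ on $P$. If they are adjacent, take the end $\{q,q',w\}$ and the two components of $P-\{q,q'\}$. If not, take the end $w$ and the subpaths of $P$ from $f_1$ to $q$ and from $q'$ to $f_2$.
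\end{proof}

\paragraph*{Parameterized Complexity.}
We refer to~\cite{book} for background. We use the following result of Naor, Schulman and Srinivasan~\cite{nss}: in $2^{\OO(\ell)}n^{\OO(1)}$ time one can list maps $[n]\to[\ell]$ such that every $\ell$-subset of $[n]$ is mapped injectively by one of them. We also use Ramsey's theorem and the standard bound $(\log n)^m\le 2^{\OO(m\log m)}\cdot n$.

\section{Branching to a Stable Instance}\label{sec:branch}

Let $(G,\wt,k)$ be as in Theorem~\ref{thm:alpha}, with $G$ nonempty. Fix a maximum weight independent set $S$. We guess $\ell=|S|\le k$ and, using~\cite{nss}, a partition $V_1^0,\dots,V_\ell^0$ of $V(G)$ in which each $V_i^0$ contains exactly one vertex $s_i$ of $S$. The algorithm shrinks these \emph{classes} in rounds. Round $t$ turns the classes $V_i^t$ of \emph{level} $t$ into subsets $V_i^{t+1}$.

We fix three constants. Let $r\ge5$ be such that every colouring of the pairs of an $r$-element set with seven colours has a monochromatic set of size five. Put
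\[
\kappa=6(2r^2+1)\qquad\text{and}\qquad\lambda=\kappa r+4 .
\]
A \emph{pattern} is a graph on at most $r+1$ vertices, each labelled with an element of $[\ell]$. An \emph{occurrence on level $t$} is an embedding of the pattern as an induced subgraph of $G$ that maps every vertex with label $i$ into $V_i^t$. The number $p$ of patterns is $k^{\OO(1)}$. The \emph{type} of $v\in V_i^t$ on level $t$ is the set of pairs $(\Pi,x)$ such that some occurrence of $\Pi$ on level $t$ maps $x$ to $v$. Occurrences and types are computed by brute force in polynomial time.

\paragraph*{Branching Algorithm.}
In round $t$, we choose one occurrence of every pattern that occurs on level $t$. The union $R^t$ of these occurrences is the \emph{sample}. We then do the following.
\begin{enumerate}
\item For each $i$, guess the type of $s_i$ on level $t$. Keep only the vertices of $V_i^t$ of this type.
\item For each $i$ and $x\in R^t$, guess whether $s_i$ is equal to $x$, adjacent to $x$, or neither. Keep only the vertices of $V_i^t$ that are related to $x$ in the same way.
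\item For each $i<j$, consider the bipartite graph on $V_i^t\cup V_j^t$ formed by the edges between the two classes, and number its components in binary. Guess whether $s_i$ and $s_j$ lie in different components. If so, guess a position in which the two numbers differ, and the two bits there. In each of the two classes, keep only the vertices whose component has the bit guessed for that class. No edge between the two classes survives.
\item For each $i$, the kept vertices of $V_i^t$ induce at most $k$ components, as $\alpha(G)\le k$. Guess the one containing $s_i$, and let it be $V_i^{t+1}$.
\end{enumerate}
The algorithm performs $(p+k^2+2)(\lambda+1)$ rounds.

\begin{lemma}\label{lem:stable}
Some branch has $\lambda+1$ consecutive levels, which we renumber as $0,\dots,\lambda$, on which every $V_i^t$ is connected and contains $s_i$, and for which the following hold.
\begin{enumerate}[(a)]
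\item The same patterns occur on all these levels. We simply say that they \emph{occur}.
\item Let $\Pi$ occur, let $x$ be a vertex of $\Pi$ with label $i$, and let $v\in V_i^{t+1}$ with $t<\lambda$. Then some occurrence of $\Pi$ on level $t$ maps $x$ to $v$.
\item Let $x\in R^t\cap V_i^t$ with $t<\lambda$ and $|V_i^0|>1$. Then $x$ is adjacent to $s_i$. For every $j$, the vertex $x$ is complete to $V_j^{t+1}$ if it is adjacent to $s_j$, and anticomplete to $V_j^{t+1}$ otherwise.
\item If there is an edge between $V_i^0$ and $V_j^0$, where $i\ne j$, then $s_i$ and $s_j$ lie in the same component of the bipartite graph formed by these edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Follow the branch in which all guesses are correct. Call round $t$ \emph{eventful} if it is the first round, if some pattern occurs on level $t$ but not on level $t+1$, or if for some $i$ a vertex of $R^t\cap V_i^t$ is neither equal nor adjacent to $s_i$.

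The second reason applies at most $p$ times. For fixed $i$, a vertex witnessing the third reason is anticomplete to $V_i^{t+1}$ by Step~2. Witnesses from different rounds thus form an independent set, and there are at most $k$ of them. So at most $p+k^2+1$ rounds are eventful, and some $\lambda$ consecutive rounds are not. We take the levels before and after these rounds. Step~4 gives connectivity, and (a) is immediate.

For (b), take an occurrence on level $t+1$, mapping $x$ to some $v'$. It is also an occurrence on level $t$, and $v$ and $v'$ have the same type on level $t$ by Step~1.

For (c), note that $x=s_i$ would give $V_i^{t+1}=\{s_i\}$, whereas $|V_i^{t+1}|>1$ by (a). As the round is not eventful, $x$ is adjacent to $s_i$. The rest follows from Step~2.

If (d) failed, then Step~3 would leave no edge between $V_i^1$ and $V_j^1$, contrary to (a).
\end{proof}

From now on, level numbers refer to Lemma~\ref{lem:stable}. The \emph{class graph} $Q$ has vertex set $[\ell]$, and distinct $i,j$ are adjacent if there is an edge between $V_i^0$ and $V_j^0$. Lemma~\ref{lem:stable}(b), applied to a single edge, gives
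\begin{equation}\label{eq:nb}
\text{if $ij\in E(Q)$ and $t<\lambda$, then every vertex of $V_i^{t+1}$ has a neighbour in $V_j^t$.}
\end{equation}
In particular $s_i$ has a neighbour in $V_j^0$, which is not $s_j$. So Lemma~\ref{lem:stable}(c) applies to every class that is not isolated in $Q$. For $I\subseteq[\ell]$, put $V^t(I)=\bigcup_{i\in I}V_i^t$. If $I$ is connected in $Q$, then $V^t(I)$ is connected in $G$. Anticomplete sets of $Q$ give anticomplete sets of $G$.

\begin{lemma}\label{lem:classes}
The following hold.
\begin{enumerate}[(a)]
\item For every triangle of $Q$, an induced three-vertex path occurs whose labels are the three vertices of the triangle, in some order.
\item No class $V_i^0$ contains three pairwise nonadjacent vertices.
\item If $m$ lies on a hole of $Q$, then $V_m^0$ is a clique.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that no such path occurs for the triangle $\{i,j,l\}$. Then any adjacent $x\in V_i^0$ and $y\in V_j^0$ have the same neighbours in $V_l^0$. By Lemma~\ref{lem:stable}(d), so do $s_i$ and $s_j$. By \eqref{eq:nb}, $s_i$ has a neighbour $z\in V_l^0$. Now $s_izs_j$ is such a path after all.

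(b) Otherwise both $R^0\cap V_i^0$ and $V_i^1$ contain an independent triple. By Lemma~\ref{lem:stable}(c), the two triples are complete to each other, which gives an induced $K_{2,3}$.

(c) Suppose that $V_m^0$ is not a clique. Then there are distinct nonadjacent $c,c'\in V_m^2$. Let $j$ be a neighbour of $m$ in $Q$. We first show that some $x_j\in V_j^1$ is adjacent to both $c$ and $c'$.

By \eqref{eq:nb}, both $c$ and $c'$ have a neighbour in $V_j^1$. Any vertex of $R^0\cap V_j^0$ is adjacent to these neighbours. Hence a pattern of the following form occurs: two nonadjacent vertices with label $m$, and a connected set of at most three vertices with label $j$ containing a neighbour of each. Let $a,a'$ and $L$ be its occurrence in $R^1$. By Lemma~\ref{lem:stable}(c), $\{a,a'\}$ is complete to $\{c,c'\}$. Since $(a,a';\{c\},\{c'\},L)$ is not a link, some $x_j\in L$ has a neighbour in $V_m^2$. Again by Lemma~\ref{lem:stable}(c), $x_j$ is complete to $V_m^2$.

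Now let $j,j'$ be the neighbours of $m$ on the hole, and let $I$ be the hole without $j,m,j'$. By \eqref{eq:nb}, $(x_j,x_{j'};\{c\},\{c'\},V^0(I))$ is a link, a contradiction.
\end{proof}

\section{Structure of the Class Graph}\label{sec:Q}

We first list what $Q$ cannot contain and then deduce that it has dominated balanced separators. Note that the two single-vertex ends in the next lemma may be adjacent.

\begin{lemma}\label{lem:ends}
No three pairwise anticomplete connected sets of $Q$ have two ends that are distinct single vertices, or two ends that are anticomplete to each other.
\end{lemma}
\begin{proof}
Suppose that $L_1,L_2,L_3$ have such ends. We build a link in $G$, starting from the sets $V^0(L_a)$. For a single-vertex end $u$, choose $s_u$ as an end. For a triangle end, take the path of Lemma~\ref{lem:classes}(a) on level~$1$. Choose its middle vertex as an end. Each of its other two vertices lies in some class $t_a$ of the triangle; add it to $V^0(L_a)$.

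By \eqref{eq:nb}, the three sets stay connected, and both chosen vertices have a neighbour in each of them. The two vertices added for one triangle are nonadjacent, so the sets stay pairwise anticomplete. The chosen vertices are nonadjacent, since they both belong to $S$ or lie in classes nonadjacent in $Q$. This is a link.
\end{proof}

\begin{lemma}\label{lem:clique}
There is a constant $\omega$ such that every clique of $Q$ has at most $\omega$ vertices.
\end{lemma}
\begin{proof}
A \emph{star} is a pattern with $r+1$ distinct labels, in which a centre is adjacent to $r$ pairwise nonadjacent leaves.

\emph{Step 1: two occurring stars with the same set $L$ of leaf labels have the same centre label.}
Suppose that the centre labels are $i\ne i'$. By Lemma~\ref{lem:stable}(b), the stars have occurrences on level~$1$ with centres $s_i$ and $s_{i'}$. Call their leaves $x_l$ and $y_l$, for $l\in L$. The pattern formed by $\{s_l:l\in L\}$ occurs, so $R^0$ contains an independent set $\{z_l:l\in L\}$ with $z_l\in V_l^0$. The set $T_l=\{x_l,y_l,z_l\}$ is connected by Lemma~\ref{lem:stable}(c).

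Colour each pair $l<l'$ as follows. An edge from $T_l$ to $T_{l'}$ joins vertices named by different letters. If there is such an edge, pick one and use its ordered pair of letters as the colour. Otherwise use a seventh colour. By the choice of $r$, five indices are monochromatic. For one of the first six colours, the first two and the last three indices give an induced $K_{2,3}$. For the seventh colour, three of the sets $T_l$ form a link with $s_i$ and $s_{i'}$. Both are impossible.

\emph{Step 2: a sufficiently large clique contains a set $K$ of size $\kappa$ such that no occurring star has all its labels in $K$.}
List each $(r+1)$-subset of the clique in increasing order. Colour it by the set of positions that hold the centre label of an occurring star with these labels. Let $K$ be a monochromatic set of size $\kappa$. Suppose that its colour contains a position $q$, and take any $r+2$ elements of $K$. The $q$th and the $(q+1)$th of them are both centre labels for the other $r$, contrary to Step~1.

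\emph{Step 3: such a set $K$ cannot exist.}
By Step~2, a vertex of $V_i^0$ with $i\in K$ is adjacent to fewer than $r$ of the vertices $s_l$ with $l\in K\setminus\{i\}$. For each $j\in K$ we build a list $\Lambda_j$, initially empty. Say that $i\in K$ is \emph{blocked for $j$} if $s_i$ has a neighbour in $\Lambda_j$. Go through the rounds $t=0,\dots,\lambda-1$. For each $j$, check whether $R^t$ contains a neighbour of $s_j$ in a class $i\in K\setminus\{j\}$ that is not blocked for $j$. If so, append one such vertex to $\Lambda_j$.

By Lemma~\ref{lem:stable}(c), the members of $\Lambda_j$ lie in distinct classes and are pairwise nonadjacent. Hence $|\Lambda_j|<r$, and fewer than $r^2$ indices are ever blocked for $j$. As $\lambda\ge\kappa r+3$, there are three rounds in which nothing is appended. The digraph of the final blocking relation has in-degree less than $r^2$, so its underlying graph is $(2r^2+1)$-colourable. Thus some $K'\subseteq K$ of size six has no element blocked for another one. By Lemma~\ref{lem:stable}(c), we obtain the following.
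\begin{quote}
Two sample vertices from different ones of the three rounds, both in classes of $K'$, are adjacent if and only if they lie in the same class.
\end{quote}

The set $K'$ has $20$ triples and $15$ pairs. By Lemma~\ref{lem:classes}(a), there are distinct $u,v,i,j\in K'$ such that induced paths with labels $u,i,v$ and $u,j,v$, in these orders, occur. Take occurrences $a_ua_ia_v$ and $b_ub_jb_v$ from the samples of the first two rounds, and an edge $c_ic_j$ from the sample of the third. Then
$(a_i,b_j;\{a_u,b_u\},\{a_v,b_v\},\{c_i,c_j\})$ is a link, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sparse}
There are constants $\rho$ and $\sigma$ such that the following hold in $Q$.
\begin{enumerate}[(a)]
\item Any two distinct vertices have at most $\rho$ common neighbours.
\item Among any $\sigma$ pairwise disjoint sets of size at most three, some three are pairwise anticomplete.
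\item For distinct $j$ and $m$, at most $\sigma^3$ neighbours of $j$ are within distance three of $m$ in $Q-j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The common neighbours contain no independent triple by Lemma~\ref{lem:ends}, and no large clique by Lemma~\ref{lem:clique}. Ramsey's theorem gives (a).

For (b), order the sets and the elements of each set. Colour a pair of sets by the positions of the endpoints of some edge between them, or by a tenth colour if there is no edge. For large $\sigma$, some $\rho+3$ sets are monochromatic. By (a), their colour is the tenth.

For (c), take a breadth-first search tree of $Q-j$ rooted at $m$. Keep only the paths from the root to the neighbours of $j$ at depth at most three. Suppose that a vertex $w$ has $\sigma$ children. From each child, follow a descending path to a neighbour of $j$. By (b), three of these paths are pairwise anticomplete. They have the ends $w$ and $j$, contrary to Lemma~\ref{lem:ends}. So every vertex has fewer than $\sigma$ children, and the tree has at most $\sigma^3$ vertices.
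\end{proof}

For the next two lemmas, let $\mu$ be a nonnegative weight function on $V(Q)$. A set is \emph{big} if it carries more than half of the total weight. Any two big sets intersect, so an induced subgraph has at most one big component. Let $Q'$ be an induced subgraph of $Q$. Neighbourhoods and distances are taken in $Q'$.

\begin{lemma}\label{lem:second}
For every $v\in V(Q')$ there is $J\subseteq N(v)$ with $|J|\le\sigma$ such that the big component of $Q'-N[J\cup\{v\}]$, if it exists, is anticomplete to $N[v]$.
\end{lemma}
\begin{proof}
Among the sets $J\subseteq N(v)$ of size at most $\sigma$, choose one for which this big component $D$ has the fewest vertices, where $D=\emptyset$ if there is none. Subject to this, minimize $|J|$. We may assume that $D\ne\emptyset$. Removing any $j$ from $J$ enlarges the big component. Hence $j$ has a neighbour $b_j\in N(D)$ outside $N[(J\setminus\{j\})\cup\{v\}]$.

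Suppose that $|J|=\sigma$. By Lemma~\ref{lem:sparse}(b), three of the disjoint sets $\{j,b_j\}$ are pairwise anticomplete. Together with $D$ they induce a connected graph in which the three vertices $j$ have degree one. Lemma~\ref{lem:tripod} gives three sets with an end that is anticomplete to $v$. The vertex $v$ is a second end, contrary to Lemma~\ref{lem:ends}.

Thus $|J|<\sigma$. If some $j\in N(v)$ had a neighbour in $D$, then adding $j$ to $J$ would shrink $D$. So $D$ is anticomplete to $N[v]$.
\end{proof}

The first half of the next proof is a standard argument of coarse graph theory; compare~\cite{cacti}.

\begin{lemma}\label{lem:dominated}
There is $Y\subseteq V(Q')$ of size at most a constant $d$ such that $Q'-N[Y]$ has no big component.
\end{lemma}
\begin{proof}
We first find at most three balls of radius five whose removal leaves no big component. We may assume that $Q'$ has a big component, and that for a vertex $v$ in it, $Q'-N^3[v]$ still has one. Let $A\ni v$ be a maximal connected set such that $Q'-N^3[A]$ has a big component $D$. As $A$ and $D$ lie in the same component of $Q'$, there is $u\in N(A)$. By maximality, $Q'-N^3[A\cup\{u\}]$ has no big component. A big component of $Q'-(N(D)\cup N^3[u])$ would be contained in $D\setminus N^3[u]$, so there is none. It remains to cover $N(D)$ by two balls of radius five.

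If this is impossible, then $N(D)$ contains vertices $z_1,z_2,z_3$ at pairwise distance at least six. Each is at distance exactly three from $A$. Let $z_ay_ax_a$ be the beginning of a shortest path from $z_a$ to $A$. These three paths are pairwise anticomplete. Apply Lemma~\ref{lem:tripod} to $y_1,y_2,y_3$ twice: in the graph they induce with $A\cup\{x_1,x_2,x_3\}$, and in the graph they induce with $D\cup\{z_1,z_2,z_3\}$. For each $a$, unite the two sets containing $y_a$. Since $A\cup\{x_1,x_2,x_3\}$ is anticomplete to $D\cup\{z_1,z_2,z_3\}$, we get three pairwise anticomplete connected sets with two anticomplete ends. This contradicts Lemma~\ref{lem:ends}.

We now reduce the radius. By induction on $e\le5$, we find for every vertex $v$ a set $Y(v,e)$ of constant size such that a big component of $Q'-N[Y(v,e)]$ avoids $N^e[v]$. Put $Y(v,1)=\{v\}$. For $e\ge2$, take $J$ from Lemma~\ref{lem:second} and put $Y(v,e)=\{v\}\cup J\cup\bigcup_{j\in J}Y(j,e-1)$. A big component of $Q'-N[Y(v,e)]$ lies in the component $D$ of that lemma and avoids $N^{e-1}[J]$. A shortest path from $v$ enters $D$ from a vertex of $N(J)\setminus N[v]$. Hence $D\cap N^e[v]\subseteq N^{e-1}[J]$, which completes the induction. Finally, let $Y$ be the union of the sets $Y(v,5)$ over the centres $v$ of the balls.
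\end{proof}

\section{Separators Defined by the Solution}\label{sec:sep}

Let $H=G[V^2([\ell])]$. The two \emph{pieces} of a vertex $x\in V_i^2$ are $N_H[x]$ and $V_i^2\setminus N_H[x]$. For $C\subseteq[\ell]$, let $Z(C)$ be the union of the pieces of the vertices $s_i$ with $i\in C$. The only solution vertices in $Z(C)$ are these $s_i$. Our aim is to obtain balanced separators of $H$ of the form $Z(C)$ with $|C|$ constant.

\begin{lemma}\label{lem:crossing}
Let $j\in[\ell]$, and let $D$ be a connected set of $Q-N_Q[j]$. Let $D'$ be a connected set of $H$ that is anticomplete to $s_j$ and disjoint from $V^2(N_Q[D])$. Then there are at most $2\sigma^3$ indices $m\in N_Q(j)\cap N_Q(D)$ for which some $z_m\in V_m^2$ is nonadjacent to $s_j$ and has a neighbour in $D'$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:sparse}(c), three such indices are at pairwise distance at least four in $Q-j$. Any two of them lie on a hole with $j$ and a path through $D$. By Lemma~\ref{lem:classes}(c), their classes and the class $j$ are cliques.

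Let $m$ be one of the three, and let $b\in N_Q(m)\setminus N_Q[j]$. Call $(m,b)$ \emph{rich} if some vertex of $V_j^0$ has two neighbours in $V_m^0$ whose neighbourhoods in $V_b^0$ differ. This says that a specific four-vertex pattern occurs. Call $m$ \emph{poor} if $(m,b)$ is not rich for some such $b$. Among the three indices, choose $m$ and $m'$ that are both poor or both not poor. Let $m,b,\dots,b',m'$ be an induced path of $Q$ with interior $I\subseteq D$. Note that $|I|\ge3$.

\medskip\noindent
\textbf{Case 1.} \emph{Both $(m,b)$ and $(m',b')$ are rich.}
We build a link from the pairwise anticomplete sets
\[
L_1=\{s_j\},\qquad L_2=D',\qquad L_3=V^0(I\setminus\{b,b'\}).
\]
By Lemma~\ref{lem:stable}(b), $s_j$ has two neighbours in $V_m^2$ such that some $x\in V_b^2$ is adjacent to exactly one of them. So $s_j$ has a neighbour $y\in V_m^2$ such that $x$ is adjacent to exactly one of $y$ and $z_m$. The vertices $y$ and $z_m$ are adjacent. We choose an end as follows.
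\begin{itemize}
\item If $y$ has a neighbour in $D'$, the end is $y$. Add a neighbour of $y$ in $V_b^1$ to $L_3$.
\item If $y$ has no neighbour in $D'$ and is adjacent to $x$, the end is $y$. Add $z_m$ to $L_2$ and $x$ to $L_3$.
\item Otherwise the end is $z_m$. Add $y$ to $L_1$ and $x$ to $L_3$.
\end{itemize}
In each case the end has a neighbour in all three sets. The sets stay pairwise anticomplete, and they stay connected by \eqref{eq:nb}. Do the same for $(m',b')$. Since the path in $Q$ is induced, the vertices added for $m$ and for $m'$ create no edge between different sets, and the two ends are nonadjacent. We obtain a link, a contradiction.

\medskip\noindent
\textbf{Case 2.} \emph{One of the two pairs, say $(m,b)$, is not rich.}
Then $m$ is poor, and hence so is $m'$; let $(m',b'')$ be a pair that is not rich. By \eqref{eq:nb}, every $x\in V_j^2$ has neighbours in $V_m^1$. They all have the same neighbourhood in $V_b^1$, which we denote by $\tau(x)$. Define $\tau'(x)$ in the same way for $(m',b'')$.

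The map $\tau$ is not constant. Indeed, $s_b$ has a neighbour $y\in V_m^3$ and is nonadjacent to $s_m$, while both $y$ and $s_m$ have neighbours in $V_j^2$. Likewise, $\tau'$ is not constant. Two nonconstant maps on one set differ simultaneously on some pair of elements. So there are $x,x'\in V_j^2$ with $\tau(x)\ne\tau(x')$ and $\tau'(x)\ne\tau'(x')$. By symmetry, we may pick $w\in\tau(x)\setminus\tau(x')$.

Let $a,a'\in V_m^1$ be neighbours of $x,x'$, respectively, and let $c\in V_{m'}^1$ be a neighbour of $x'$. By the choice of $x$ and $x'$, none of $ax'$, $a'x$ and $cx$ is an edge. Moreover, $w$ is adjacent to $a$ but not to $a'$. By \eqref{eq:nb}, the set
\[
L=\{w,c\}\cup V^0(I\setminus\{b\})
\]
is connected, and it is anticomplete to both $x$ and $a'$. Since $xx'$ and $aa'$ are edges, $(a,x';\{x\},\{a'\},L)$ is a link, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $h,h'$ be distinct and nonadjacent in $Q$. There is $C\subseteq[\ell]\setminus\{h,h'\}$ of size at most $c_1=\sigma+\rho+2\sigma^4$ such that $s_h$ and $s_{h'}$ lie in different components of $H-Z(C)$.
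\end{lemma}
\begin{proof}
Let $X$ be the set of common neighbours of $h$ and $h'$, so $|X|\le\rho$. Apply Lemma~\ref{lem:second} to $Q'=Q-X$ and $v=h$, with all the weight on $h'$. For the resulting set $J$, we have $h'\notin N_{Q'}[J\cup\{h\}]$. Hence the big component $D$ exists and contains $h'$. As $D$ is anticomplete to $N_{Q'}[h]$, we get
\[
h\notin N_Q[D]\qquad\text{and}\qquad N_Q(D)\subseteq X\cup N_Q(J).
\]
Let $D'$ be the component of $H-Z(J)-V^2(N_Q[D])$ that contains $s_h$. Let $M$ be the set of $m\in N_Q(D)\setminus X$ such that a vertex of $V_m^2\setminus Z(J)$ has a neighbour in $D'$. Applying Lemma~\ref{lem:crossing} to each $j\in J$ gives $|M|\le2\sigma^4$.

Put $C=J\cup X\cup M$, which contains neither $h$ nor $h'$. A neighbour of $D'$ outside $Z(J)$ lies in a class of $N_Q[D]$. This class is not in $D$, since $D'$ avoids $V^2(N_Q[D])$. It is therefore in $X\cup M$. Thus $N_H(D')\subseteq Z(C)$, while $s_h\in D'$ and $s_{h'}\notin D'$.
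\end{proof}

\begin{lemma}\label{lem:balanced}
There is a constant $c$ with the following property. For every family $\mathcal B$ of pieces of vertices of $S$, there is $C\subseteq[\ell]$ with $|C|\le c$ such that every component of $H-Z(C)$ meets at most $|\mathcal B|/2$ members of $\mathcal B$.
\end{lemma}
\begin{proof}
Put $c_2=c_1(\rho+2)+1$ and $c=\omega+dc_2$, where we take $d\ge1$. A piece of $s_i$ meets at most one component of $H-Z(C)$. Indeed, $N_H[s_i]$ is either deleted entirely or keeps its centre $s_i$, and the other piece is a clique by Lemma~\ref{lem:classes}(b).

Suppose that the lemma fails for $\mathcal B$. Then for each $C$ with $|C|\le c$, exactly one component $\beta(C)$ of $H-Z(C)$ meets more than half of the members of $\mathcal B$. If $C\subseteq C'$, then $\beta(C')\subseteq\beta(C)$. Call $h\in[\ell]$ \emph{light} if there is $C_h$ with $|C_h|\le c_2$ such that $\beta(C_h)$ avoids $V^2(N_Q[h])$.

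We claim that of any two distinct nonadjacent $h,h'$, one is light. Take $C$ from Lemma~\ref{lem:pair}. By symmetry, $s_h\notin\beta(C)$. Let $m\in N_Q(h)\setminus N_Q[C]$. The class $V_m^2$ is connected, avoids $Z(C)$, and contains a neighbour of $s_h$. So it lies in the component of $s_h$ and avoids $\beta(C)$. Hence we may take
\[
C_h=C\cup\{h\}\cup\bigl(N_Q(h)\cap N_Q[C]\bigr),
\]
which has size at most $c_2$ by Lemma~\ref{lem:sparse}(a).

The vertices that are not light thus form a clique $K$, and $|K|\le\omega$. Assign each member of $\mathcal B$ to an index $i$ such that it is a piece of $s_i$, and let $\mu(i)$ count the members assigned to $i$. Apply Lemma~\ref{lem:dominated} to $Q'=Q-K$ to obtain a set $Y$ of at most $d$ light vertices. Put $C=K\cup\bigcup_{y\in Y}C_y$, so $|C|\le c$.

Let $I$ be the set of classes met by $\beta(C)$. It is connected in $Q$ and avoids $K\cup N_Q[Y]$. If $\beta(C)$ meets a piece of $s_i$, then it meets $V_i^2$. So $I$ is big, contrary to the choice of $Y$.
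\end{proof}

\section{Parameterization by the Independence Number}\label{sec:fold}

We now complete the algorithm. It does not know which branch and level yield $H$. It therefore runs the following procedure on every level of every branch, and returns the heaviest set found. We describe the procedure for $H$.

\paragraph*{Folding Algorithm.}
For $X\subseteq V(H)$, let $\widehat X$ be the union of the pieces of the vertices of $X$. A \emph{block} is a component of a graph obtained from $H$ by deleting at most $4c+4$ pieces. There are $n^{\OO(1)}$ blocks. We process them in order of increasing size and compute an independent set $\Tab[D]\subseteq D$ for each block $D$. If $D'$ is not a block, we put $\Tab[D']=\emptyset$.

For every independent set $X$ of $H$ with $|X|\le c+1$ and $X\cap D\ne\emptyset$, we fold into $X$ the solutions of the parts that it cuts off. That is, we form the candidate
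\[
(X\cap D)\;\cup\bigcup_{D'\text{ component of }H[D\setminus\widehat X]}\Tab[D'] .
\]
The entry $\Tab[D]$ is a heaviest candidate. The output is the union of the entries of the components of $H$.

\begin{lemma}\label{lem:fold}
On every level of every branch, the procedure runs in polynomial time and outputs an independent set of $G$. On $H$, the output has weight at least $\wt(S)$.
\end{lemma}
\begin{proof}
In a candidate, the sets $D'$ are smaller than $D$, pairwise anticomplete, and anticomplete to $X$. The first statement follows by induction.

For the second, call $D$ an \emph{$S$-block} if it is a component of $H-\bigcup\mathcal B$ for a family $\mathcal B$ of at most $4c+4$ pieces of vertices of $S$. The components of $H$ are $S$-blocks. It thus suffices to show, by induction on $|D|$, that $\wt(\Tab[D])\ge\wt(S\cap D)$ for every $S$-block $D$.

We may assume that $D$ contains some $s_i$. Take the set given by Lemma~\ref{lem:balanced} for $\mathcal B$, add $i$ to it, and call the result $C$. Then $X=\{s_j:j\in C\}$ yields a candidate, and $\widehat X=Z(C)$.

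Let $D'$ be a component of $H[D\setminus Z(C)]$, and let $\Gamma$ be the component of $H-Z(C)$ containing it. Let $\mathcal B'$ consist of the pieces of the vertices of $X$ and the members of $\mathcal B$ that meet $\Gamma$. Then
\[
|\mathcal B'|\le2(c+1)+|\mathcal B|/2\le4c+4 .
\]
The set $D'$ avoids $\bigcup\mathcal B'$. A vertex of $N_H(D')\setminus Z(C)$ lies in $\Gamma$ and in $N_H(D)$, so it belongs to a member of $\mathcal B$ that meets $\Gamma$. Hence $N_H(D')\subseteq\bigcup\mathcal B'$, and $D'$ is an $S$-block. Since $S\cap Z(C)=X$, the induction hypothesis shows that the candidate has weight at least $\wt(S\cap D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
By Lemmas~\ref{lem:stable} and~\ref{lem:fold}, the algorithm returns an independent set of weight $\wt(S)$. There are $2^{\OO(k)}n^{\OO(1)}$ initial partitions and $k^{\OO(1)}$ rounds. In one round, Steps~1 and~2 guess $k^{\OO(1)}$ bits, Step~3 has $(2+\log n)^{\OO(k^2)}$ outcomes, and Step~4 has at most $k^k$. The total number of branches is therefore $2^{k^{\OO(1)}}\cdot n^{\OO(1)}$. Each level of each branch is processed in time polynomial in $n$ and $k$.
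\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\ge1$. Order the vertices of $G$, and let $G_i$ be induced by the first $i$ of them. For $i=1,2,\dots$, compute $\alpha(G_i)$ using Theorem~\ref{thm:alpha} with unit weights, and stop when it reaches $k$. Every call is valid because $\alpha(G_i)\le\alpha(G_{i-1})+1\le k$. If the value $k$ is reached, the answer is \textsc{Yes}, as all weights are at least one. Otherwise $\alpha(G)<k$, and one more call computes a maximum weight independent set of $G$.
\end{proof}

\section{Future Directions}\label{sec:future}

We have not decided whether \IS\ is polynomial time solvable on theta-free graphs. The degree of our polynomial is a constant, but it comes from Ramsey numbers and is very large, so a smaller degree would already be of interest.

For multicut, the algorithm of~\cite{galby} optimizes the weight under a separate bound on the size of the solution. The corresponding question here asks for a heaviest independent set with at most $k$ vertices in a theta-free graph of unbounded independence number. We use the bound on $\alpha(G)$ to keep the classes connected and to limit the number of eventful rounds, so this variant needs a further idea.

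\end{document}
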